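\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ba}{\mathbb{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wpr}{WF^{p,r}_G}

\begin{document}

\title[Sharp propagation of the Gabor wave front set]{Sharp thresholds for the propagation of the Gabor wave front set with non-smooth potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Schr\"odinger equations with a real Hamiltonian $a$, homogeneous of degree $2$, and a pseudodifferential potential of class $S^s_w$, the Gabor wave front set $\wpr$ is known to follow the flow of $a$ when $0<2r<s-2d$. We show that for the free particle, the harmonic oscillator and all Hamiltonians with non-vanishing gradient the exact range is $0<2r\le s-2d+1$. For a general Hamiltonian the threshold is $s-2d+\gamma_p(a)$, with an explicit $\gamma_p(a)\in[0,1]$ which may depend on $p$.
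\end{abstract}

\subjclass[2020]{35A18, 35A21, 35Q41, 42B35, 47G30}
\keywords{Schr\"odinger propagator, modulation spaces, Gabor wave front set, Young integral}
\maketitle

\section{Introduction}

Cordero, Nicola and Rodino \cite{CNR} used time-frequency analysis to propagate phase-space singularities for Schr\"odinger equations with potentials of limited smoothness. The order of the singularities which can be followed is then limited too. In this paper we determine this limit. It turns out to depend on the Hamiltonian, and in the standard cases it lies beyond the known range.

Let us describe the setting. We study the Cauchy problem
\begin{equation}\label{CP}
i\partial_tu+Hu=0,\quad u(0)=u_0,\qquad H=\tilde a(x,D)+\sigma(x,D),
\end{equation}
on $\R^d$. Here $a\in C^\infty(\rdd\setminus\{0\})$ is real and positively homogeneous of degree $2$, and $\tilde a$ is a real smooth function equal to $a$ outside a bounded set. For $z=(x,\xi)\in\rdd$ put
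\[
\pi(z)f(y)=e^{2\pi iy\cdot\xi}f(y-x),\qquad g_z=\pi(z)g,\qquad Vf(z)=\la f,g_z\ra,
\]
where $g(y)=2^{d/4}e^{-\pi|y|^2}$. The potential is complex-valued and belongs to $S^s_w=M^\infty_{1\otimes\la\cdot\ra^s}(\rdd)$. By \cite{GR}, this means exactly that the Gabor matrix of $B=\sigma(x,D)$ satisfies
\begin{equation}\label{Bs}
\|B\|_s:=\sup_{z,w}\,\la z-w\ra^s|\la Bg_w,g_z\ra|<\infty .
\end{equation}
The modulation space $M^p_r$ is defined by $\la\cdot\ra^rVf\in L^p(\rdd)$. A point $z_0\ne0$ lies outside the Gabor wave front set $\wpr(f)$ if $\la\cdot\ra^rVf$ is in $L^p$ on an open cone containing $z_0$. Finally, $\chi_t$ is the flow of $2\pi\dot x=-\nabla_\xi a$, $2\pi\dot\xi=\nabla_xa$.

\begin{definition}
Let $r>0$ and $1\le p\le\infty$. We say that $\cP(s,p,r)$ holds for $a$ if, for every $\sigma\in S^s_w$ and $t\in\R$, the propagator $e^{itH}$ is bounded on $M^p_{\pm r}$ and
\begin{equation}\label{prop}
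\wpr(e^{itH}u_0)=\chi_t\big(\wpr(u_0)\big),\qquad u_0\in M^p_{-r}.
\end{equation}
\end{definition}

The main theorem of \cite{CNR} gives boundedness on $M^p_r$ for $|r|<s-2d$, and $\cP(s,p,r)$ for $2r<s-2d$. Our first result is the following.

\begin{theorem}\label{T1}
Assume that $\nabla a(z)\neq0$ for all $z\ne0$, or that $a$ is a non-zero quadratic form. Let $s>2d-1$ and $1\le p\le\infty$.

{\rm (i)} For $\sigma\in S^s_w$ and $u_0\in L^2$, problem \eqref{CP} has a unique solution $e^{itH}u_0$ in $C(\R;L^2)$. The operators $e^{itH}$ are bounded on $M^p_r$ for $|r|<s-2d+1$.

{\rm (ii)} For $r>0$, $\cP(s,p,r)$ holds if and only if
\[
2r\le s-2d+1,
\]
with one reservation: when $d\geq2$ and $a$ is an indefinite quadratic form of rank two, we make no claim in the case of equality.
\end{theorem}

Potentials with $2d-1<s\le 2d$, which need not be bounded on $L^2$, are thus admitted. Since $S^s_w$ grows as $s$ decreases, (ii) also shows that no $r>0$ is possible when $s\le2d-1$.

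For other Hamiltonians the threshold is decided by the zeros of $a$ on the unit sphere $\Sp\subset\rdd$. For $h>0$ and $\omega\in\Sp$ set $\delta_h(\omega)=h|\nabla a(\omega)|+h^2$, and
\[
\Omega_h=\{(\omega,\omega')\in\Sp\times\Sp:\ |a(\omega)|\le\delta_h(\omega),\ |a(\omega')|\le\delta_h(\omega)+\delta_h(\omega')\}.
\]

\begin{definition}
For $2\le p\le\infty$ and $X,Y\subset\Sp$ let
\[
N_p(h;X,Y)=\bigg\|\,\Big\|\one_{\Omega_h}(\omega,\omega')\Big(1+\frac{|a(\omega')|}{\delta_h(\omega')}\Big)^{-1/p}\Big\|_{L^{p'}_{\omega'}(Y)}\bigg\|_{L^p_\omega(X)} .
\]
We denote by $\gamma_p(a)$ the supremum of the $\gamma\in[0,1]$ such that $N_p(h;X,Y)=O(h^\gamma)$ as $h\to0$, for all disjoint compact $X,Y$. For $1\le p<2$ we put $\gamma_p(a)=\gamma_{p'}(a)$.
\end{definition}

\begin{theorem}\label{T2}
Let $a$ be any Hamiltonian as in \eqref{CP}, and let $s>2d$, $1\le p\le\infty$, $r>0$.

{\rm (i)} $\cP(s,p,r)$ holds if $2r\le s-2d$. It also holds if $2r<s-2d+\gamma_p(a)$ and
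\begin{equation}\label{side}
r<s-2d\max\{1/p,1/p'\}.
\end{equation}

{\rm (ii)} $\cP(s,p,r)$ fails if $2r>s-2d+\gamma_p(a)$.
\end{theorem}

Condition \eqref{side} ensures that the potential acts on $M^p_{\pm r}$. It follows from $2r<s-2d+1$ whenever $s\ge1+4d\,|1/p-1/2|$, in particular if $p=2$ or $s\ge2d+1$. In these cases Theorem \ref{T2} leaves open at most the critical value of $r$.

In both theorems the failure occurs at any prescribed small time $t\neq0$, with a symmetric $H$. We shall see that $\gamma_p(a)=0$ is possible, and that $\gamma_p(a)=1-|1/2-1/p|$ for $a=x\xi^2/|z|$, $d=1$.

As an illustration, consider $H=-\frac1{4\pi}\partial_x^2+\pi x^2+|\sin x|^\mu$, whose potential is in $S_w^{\mu+1}$ by \cite{CNR}. The condition $2r<s-2d$ requires $\mu>1$ and $r<(\mu-1)/2$. Theorem \ref{T1} gives \eqref{prop} for every $\mu>0$ and $0<r\le\mu/2$. Our thresholds refer to the whole class $S^s_w$, and a particular potential may of course do better.

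We mention some related work. The global wave front set is due to H\"ormander \cite{Ho}; see \cite{RW} for its Gabor description. The result of \cite{CNR} is reviewed in \cite{CN}. Later propagation theorems treat smooth non-homogeneous Hamiltonians \cite{CNR2}, complex quadratic ones \cite{PRW,Wa}, anisotropic ones \cite{CRW} and semilinear equations \cite{NR}. Well-posedness with symbols of Sj\"ostrand type is studied in \cite{CGNR,CNR3}. We know of no earlier improvement of the range $2r<s-2d$.

As in \cite{CGNR,CNR}, we conjugate the potential by the unperturbed propagator. There the conjugated potential is estimated at each fixed time. We first integrate it in time, which suppresses transitions between different energies, and then solve the equation by Young integration. Several familiar ideas enter: averaging along the flow \cite{We}, Plancherel's theorem in time as in Kato's smoothing theory \cite{Ka}, weights of variable order \cite{Un}, and quasimodes made from wave packets \cite{PU}. For Young integrals in the interaction picture of dispersive equations, see Chouk and Gubinelli \cite{CG}.

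Section 2 collects the tools. Section 3 concerns the energy localization of wave packets under the unperturbed evolution. In Section 4 we construct the perturbed propagator. Section 5 contains the propagation results, the counterexamples and some examples.

\medskip
\textbf{Notation.} We write $\la z\ra=(1+|z|^2)^{1/2}$, $\Ba(z,\ell)$ for balls, and $|\cdot|$ also for Lebesgue or surface measure. The symbols $\lesssim$, $\asymp$ have their usual meaning, and estimates are uniform for $t$ in bounded intervals. The letters $R,R'$ run over $1,2,4,\dots$, with $R_+=\max\{R,R'\}$ and $R_-=\min\{R,R'\}$. We put $D_1=\{|z|\le1\}$ and $D_R=\{R/2<|z|\le R\}$ for $R\geq 2$.

\section{Preliminaries}

\subsection{Modulation spaces and Gabor matrices}
We refer to \cite{Gr} for this material. All weights $m$ satisfy $m(z)/m(w)\lesssim\la z-w\ra^C$ for some $C$, and $\|f\|_{M^p_m}=\|mVf\|_{L^p}$. We have $V^*V=\mathrm{Id}$. If $\varphi$ ranges in a bounded subset of $\cS$, then for every $N$
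\begin{equation}\label{window}
|\la f,\pi(z)\varphi\ra|\lesssim(|Vf|*\la\cdot\ra^{-N})(z).
\end{equation}

We denote by $\cL(M^p_{m_1},M^p_{m_2})$ the Banach space of operators $T:\cS\to\cS'$ with
\[
|\la Tu,f\ra|\le C\|u\|_{M^p_{m_1}}\|f\|_{M^{p'}_{1/m_2}},\qquad u,f\in\cS.
\]
Such a $T$ has a unique bounded extension $M^p_{m_1}\to M^p_{m_2}$, required to be weak$^*$ continuous if $p=\infty$. Boundedness is always meant in this sense. The extension is given by $Tu=\lim_nTV^*(\one_{\Ba(0,n)}Vu)$ in $\cS'$, so extensions to different spaces are consistent.

Let $\cB^s$ be the Banach space defined by \eqref{Bs}. For a bounded measurable kernel $k$, define $\mathrm{Op}(k)$ by
\[
\la \mathrm{Op}(k)u,f\ra=\iint k(z,w)Vu(w)\overline{Vf(z)}\,dw\,dz .
\]
Every $B\in\cB^s$ equals $\mathrm{Op}(k)$, where $k(z,w)=\la Bg_w,g_z\ra$.

\subsection{The Hamiltonian flow}
Let $A$ be the Weyl quantization of $\tilde a$. The difference $\tilde a(x,D)-A$ has symbol in $S^0_{0,0}=\bigcap_sS^s_w$. Hence the operators in \eqref{CP} are exactly the operators $H=A+B$ with $B\in\cB^s$.

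Since $\nabla a$ is Lipschitz on $\rdd$, the maps $\chi_t$ are bi-Lipschitz and homogeneous of degree one. For the same reason, for $|t|,|t'|$ smaller than a fixed constant,
\begin{equation}\label{speed}
|\chi_tz-\chi_{t'}z|\asymp|t-t'|\,|\nabla a(z)|.
\end{equation}
The operator $A$ is essentially self-adjoint on $\cS$, the group $e^{itA}$ acts smoothly on $\cS$, and for every $N$
\begin{equation}\label{free}
|\la e^{itA}g_w,g_z\ra|\lesssim\la z-\chi_tw\ra^{-N};
\end{equation}
see \cite[Section 3]{CNR} or \cite{Ta}, and note that the flows of $a$ and $\tilde a$ agree for large $|w|$. Consequently $e^{itA}$ is bounded from $M^p_m$ to $M^p_{m\circ\chi_{-t}}$.

\subsection{Young integrals}
Let $C^b$, $0<b\le1$, denote the paths on $\R$ which are locally H\"older of order $b$, with seminorm $[\,\cdot\,]_b$ on the interval considered. We use Young's theorem \cite{Yo}, \cite[Chapter 4]{FH}. Suppose that $K\in C^b$ and $Q\in C^{b'}$ take values in Banach spaces with a bounded bilinear product, and that $b+b'>1$. Then the Riemann sums of $\int dK\,Q$ converge, and
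\begin{equation}\label{young}
\Big\|\int_{t'}^tdK\,Q-(K(t)-K(t'))Q(t')\Big\|\lesssim[K]_b[Q]_{b'}|t-t'|^{b+b'}.
\end{equation}
This covers $\int P\,dK\,Q$ with $P,Q\in C^{b'}$, by considering the path of maps $T\mapsto P(t)TQ(t)$. The following consequence is standard.

\begin{lemma}\label{ode}
Let $K\in C^b$, $b>1/2$, take values in a unital Banach algebra. The equation $Q(t)=1+i\int_0^tdK\,Q$ has a unique solution in $C^b$. It is invertible, $Q^{-1}\in C^b$, and the solution associated with $\zeta K$ is entire in $\zeta$. If $K=K_0+K_1$ with $K_0,K_1\in C^b$, and $Q_0$ is associated with $K_0$, then
\begin{equation}\label{duh}
Q(t)=Q_0(t)+iQ_0(t)\int_0^tQ_0^{-1}\,dK_1\,Q .
\end{equation}
\end{lemma}

\begin{proof}
On an interval of length $\tau$, the map $Q\mapsto\int dK\,Q$ has norm $O([K]_b\tau^b)$ on the $C^b$ paths vanishing at the initial point. A Neumann series on successive short intervals gives existence, uniqueness and holomorphy. Uniqueness holds likewise for paths in a Banach space on which the algebra acts.

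Solve in the same way $P_0=1-i\int_0^tP_0\,dK_0$. By \eqref{young}, the increment of $P_0Q$ over $[t',t]$ is
\[
iP_0(t')(K_1(t)-K_1(t'))Q(t')+O(|t-t'|^{2b}).
\]
Hence $P_0Q=1+i\int_0^tP_0\,dK_1\,Q$. The case $K_1=0$ gives $P_0Q_0=1$. Then $Q_0P_0$ is a continuous path of idempotents starting from $1$, so it equals $1$.
\end{proof}

If $K$ is in $C^b$ for several of the algebras $\cL(M^p_m)$, we apply the lemma in their intersection. The solutions are therefore consistent.

\section{Unperturbed Schr\"odinger equations}

For $\lambda\ge1$ put
\[
v_\lambda(z)=\lambda+|\nabla a(z)|,\qquad
\Theta_\lambda(z,w)=\Big(1+\frac{|a(z)-a(w)|}{v_\lambda(z)+v_\lambda(w)}\Big)^{-1}.
\]
The next two lemmas express that $g_z$ has energy $a(z)$, spread over an interval of length about $v_1(z)$. By Taylor's formula and the covariance of the Weyl calculus,
\begin{equation}\label{taylor}
\pi(z)^{-1}(A-a(z))\pi(z)=l_z^w+c_z^w,
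\end{equation}
where $l_z(y)=\nabla a(z)\cdot y$ and $|\partial^\alpha c_z(y)|\le C_\alpha\la y\ra^2$ for $y\in\rdd$, uniformly in $z$.

\begin{lemma}\label{energy}
For $u\in\cS$ let $U(t,z)=\la e^{itA}u,g_z\ra$ and $U^\sharp(t,\cdot)=|U(t,\cdot)|*\la\cdot\ra^{-N}$, with $N$ arbitrary. Then
\[
\big|\partial_t^j\big(e^{-ita(z)}U(t,z)\big)\big|\lesssim v_1(z)^jU^\sharp(t,z),\qquad j\ge0.
\]
Given $m$, for large $N$ we have $\|(m\circ\chi_{-t})U^\sharp(t,\cdot)\|_{L^p}\lesssim\|u\|_{M^p_m}$.
\end{lemma}

\begin{proof}
The left-hand side of the first estimate equals $|\la e^{itA}u,\pi(z)(l_z^w+c_z^w)^jg\ra|$. The functions $v_1(z)^{-j}(l_z^w+c_z^w)^jg$ are bounded in $\cS$, so \eqref{window} applies. The second estimate follows from \eqref{free}.
\end{proof}

Fix a real even $\psi\in C_0^\infty(-1,1)$ with $\int\psi>0$ and $\hat\psi\ge0$. For $t_0>0$ set $\Psi(x)=\int\psi(t/t_0)e^{itx}dt\geq0$. Let $\nu_z$ be the spectral measure of $A$ associated with $g_z$.

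\begin{lemma}\label{spectral}
Given $C_1\ge1$, for every sufficiently small $t_0$ we have, uniformly in $z$ and $E\in\R$,
\begin{gather*}
\nu_z([E,E+1])\lesssim v_1(z)^{-1},\\
\int\Psi(x-E)^2d\nu_z(x)\gtrsim v_1(z)^{-1}\qquad\text{if }|E-a(z)|\le C_1v_1(z).
\end{gather*}
\end{lemma}

\begin{proof}
Put $v=v_1(z)$ and $\varphi(t)=\la e^{it(A-a(z))}g_z,g_z\ra$. By \eqref{speed} and \eqref{free}, $|\varphi(t)|\lesssim\la tv\ra^{-6}$ for $|t|\le t_0$. Hence
\[
I(E):=\int\Psi(x-E)\,d\nu_z(x)=\int\psi(t/t_0)e^{it(a(z)-E)}\varphi(t)\,dt\lesssim v^{-1}.
\]
As $\Psi\geq0$ and $\Psi(0)>0$, the first assertion follows.

We compare $\varphi$ with $\varphi_0(t)=\la e^{itl_z^w}g,g\ra=e^{-t^2|\nabla a(z)|^2/(8\pi)}$. The operator $e^{itl_z^w}$ is a time-frequency shift of size $O(|t|v)$. Thus \eqref{taylor} and Duhamel's formula give $|\varphi-\varphi_0|\lesssim|t|\la tv\ra^2$. Taking the geometric mean with the bound $\la tv\ra^{-6}$, we get $|\varphi-\varphi_0|\lesssim|t|^{1/2}\la tv\ra^{-2}$. Therefore
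\[
I(E)=\sqrt2\int_\R\Psi\big(a(z)-E+y|\nabla a(z)|\big)e^{-2\pi y^2}dy+O\big(t_0^{1/2}\min\{t_0,v^{-1}\}\big),
\]
with a constant independent of $t_0$.

Let $|E-a(z)|\le C_1v$. We have $\Psi\ge ct_0$ on $[-c/t_0,c/t_0]$ for a fixed $c>0$. If $2C_1vt_0\le c$, the values $|y|\le1$ contribute $\gtrsim t_0$ to the integral. Otherwise $|\nabla a(z)|\ge v/2$, and an interval of length $c/(t_0v)$ inside $[-4C_1,4C_1]$ contributes $\gtrsim v^{-1}$. These constants are independent of $t_0$ as well. So, once a small $t_0$ is fixed, $I(E)\gtrsim v^{-1}$. Finally,
\[
I(E)\le\Big(\int\Psi(x-E)^2d\nu_z\Big)^{1/3}\Big(\int\Psi(x-E)^{1/2}d\nu_z\Big)^{2/3},
\]
and the last integral is $O(v^{-1})$ by the first assertion.
\end{proof}

The following volume estimate accounts for the gain in Theorem \ref{T1}. We call $a$ \emph{exceptional} if $d\ge2$ and $a$ is an indefinite quadratic form of rank two.

\begin{lemma}\label{volume}
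Let $a$ be as in Theorem \ref{T1}. For all $z$, $R$ and $\lambda,\ell\ge1$,
\[
\int_{D_R\cap\Ba(z,\ell)}\Theta_\lambda(z,w)^2\,dw\lesssim\lambda^{1/2}\ell^{2d-1},
\]
with an additional factor $\log(2+\ell)$ if $a$ is exceptional.
\end{lemma}

\begin{proof}
First let $a$ be a semidefinite quadratic form, so that $\pm a(w)=|Lw|^2$ with $L:\rdd\to\R^n$ linear and onto. Put $\rho=\big||Lw|-|Lz|\big|$ and $S=|Lw|+|Lz|\ge\rho$. If $\rho\ge\lambda^{1/2}$, then
\[
\Theta_\lambda^{-1}\gtrsim\frac{\rho S}{\lambda+S}\ge\frac{\rho^2}{\lambda+\rho}\ge\frac{\rho}{2\lambda^{1/2}}.
\]
Moreover $|\{w\in\Ba(z,\ell):\rho\le\Delta\}|\lesssim\Delta\ell^{2d-1}$, by polar coordinates in $\R^n$. Summing over $\Delta=2^j\lambda^{1/2}$ gives the claim.

In the other cases we may assume $\lambda\le\ell^2$, since $\Theta_\lambda\le1$. Then $v_\lambda(z)+v_\lambda(w)\lesssim\lambda^{1/2}(\ell+|\nabla a(z)|)$ on the ball. It thus suffices to show, for $\kappa\ge1$, that
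\begin{equation}\label{slab}
\big|\{w\in D_R\cap\Ba(z,\ell):|a(w)-a(z)|\le\kappa(\ell+|\nabla a(z)|)\}\big|\lesssim\kappa\ell^{2d-1}.
\end{equation}
If $|\nabla a(z)|\ge C\ell$ with $C$ large, the derivative of $a$ in the direction of $\nabla a(z)$ is at least $|\nabla a(z)|/2$ on the ball, and \eqref{slab} follows from Fubini's theorem.

Assume then $|\nabla a(z)|\lesssim\ell$. If $\nabla a\neq0$ off the origin, we have $|z|\lesssim\ell$, so we may assume $R\lesssim\ell$. By scaling,
\[
|\{w\in D_R:|a(w)-E|\le\Delta\}|\lesssim\Delta R^{2d-2},\qquad E\in\R,\ \Delta\ge1,
\]
which gives \eqref{slab}. If $a$ is quadratic of rank $n\ge2$, it is a non-degenerate form in $n$ orthonormal coordinates, which are $O(\ell)$ on the ball. We apply the last estimate on the dyadic shells of $\R^n$ and bound the measure in \eqref{slab} by a constant times $\ell^{2d-n}\kappa\ell\sum_{R'\lesssim\ell}(R')^{n-2}$. This is the claim, with a logarithm if $n=2$.
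\end{proof}

\section{Schr\"odinger equations with non-smooth perturbations}

For a bounded kernel $k$ we define, as sesquilinear forms on $\cS$,
\[
K[k](t)=\int_0^te^{-i\tau A}\mathrm{Op}(k)e^{i\tau A}d\tau,\qquad
K_\phi[k]=\int\phi(t)e^{-itA}\mathrm{Op}(k)e^{itA}dt.
\]
A \emph{$\lambda$-bump}, $\lambda\geq1$, is a smooth function $\phi$ with $|\phi^{(j)}|\le C_j\lambda^j$, supported in an interval $I$ of length $O(1/\lambda)$ within a fixed bounded interval. If $0<t-t'\le1$, a Whitney partition of unity gives $\one_{(t',t)}=\sum_{j\in\mathbb Z}\phi_j$, where $\phi_j$ is a $2^{|j|}/(t-t')$-bump. Hence, in any of our operator norms and for $0<b\le1$,
\begin{equation}\label{whitney}
\|K_\phi[k]\|\lesssim\lambda^{-b}\ \text{ for all $\lambda$-bumps}\quad\Longrightarrow\quad K[k]\in C^b .
\end{equation}

\begin{lemma}\label{average}
Let $\phi$ be a $\lambda$-bump.

{\rm (i)} For every $n$, the norm of $K_\phi[k]:M^p_{m_1}\to M^p_{m_2}$ is at most $C_n\lambda^{-1}$ times the supremum over $t\in I$ of the $L^p$ operator norm of the kernel
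\[
|k(z,w)|\,\Theta_\lambda(z,w)^n\,\frac{m_2(\chi_{-t}z)}{m_1(\chi_{-t}w)}.
\]

{\rm (ii)} If $|k|\le\one_{Z\times W}$ with $Z\subset D_R$ and $W\subset D_{R'}$, then
\[
\|K_\phi[k]\|_{M^2_{-r}\to M^2_r}\lesssim\lambda^{-1}(RR')^r\,n_\lambda(Z)^{1/2}n_\lambda(W)^{1/2},
\]
where $n_\lambda(Z)=\sup_E\int_Z\big(1+|a(z)-E|/v_\lambda(z)\big)^{-2}dz$.
\end{lemma}

\begin{proof}
Let $U,F$ be associated with $u,f\in\cS$ as in Lemma \ref{energy}. Then
\begin{equation}\label{form}
\la K_\phi[k]u,f\ra=\iint k(z,w)\int\phi(t)U(t,w)\overline{F(t,z)}\,dt\,dw\,dz.
\end{equation}
In the inner integral we factor out $e^{it(a(w)-a(z))}$ and integrate by parts either $0$ or $n$ times. By Lemma \ref{energy}, this integral is bounded by a constant times
\[
\Theta_\lambda(z,w)^n\int_IU^\sharp(t,w)F^\sharp(t,z)\,dt.
\]
The norm estimate of the same lemma now gives (i).

For (ii), let $\widehat U(E,w)=\int\phi(t)U(t,w)e^{-itE}dt$. Lemma \ref{energy} with $j=0,1$ and Plancherel's theorem give
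\[
\int\Big(1+\frac{|a(w)-E|}{v_\lambda(w)}\Big)^2|\widehat U(E,w)|^2dE\lesssim\int_IU^\sharp(t,w)^2dt.
\]
By the Cauchy--Schwarz inequality in $w$,
\[
\int\Big(\int_W|\widehat U(E,w)|\,dw\Big)^2dE\lesssim n_\lambda(W)\,\lambda^{-1}(R')^{2r}\|u\|^2_{M^2_{-r}}.
\]
The same estimate holds for $F$ on $Z$, with $\phi$ replaced by a $\lambda$-bump equal to $1$ on $I$. We conclude by Parseval's identity in \eqref{form} and Cauchy--Schwarz in $E$.
\end{proof}

Let $r\ge0$. We call $(s,p,r)$ \emph{admissible} in either of the following cases:
\begin{itemize}
\item[(A)] $a$ is as in Theorem \ref{T1} and $r<s-2d+1$;
\item[(B)] $s>2d$ and \eqref{side} holds.
\end{itemize}
In both cases $(s,q,0)$ is admissible for every $q\in[1,\infty]$.

\begin{lemma}\label{schur}
If $(s,p,r)$ is admissible, there are $\eps>0$ and $b\in(1/2,1]$ such that the kernel
\[
\la z-w\ra^{\eps-s}\,\Theta_\lambda(z,w)^2\Big(\frac{\la z\ra}{\la w\ra}+\frac{\la w\ra}{\la z\ra}\Big)^r
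\]
has $L^p$ operator norm $O(\lambda^{1-b})$.
\end{lemma}

\begin{proof}
In case (A), choose $0\le\theta<1$ and $\eps>0$ with $r+\eps<s-2d+\theta$. A ball of radius $\ell\geq1$ meets $O(\log(2+\ell))$ shells. Combining Lemma \ref{volume} with the trivial bound $\ell^{2d}$, we get
\[
\int_{\Ba(z,\ell)}\Theta_\lambda(z,w)^2dw\lesssim\lambda^{\theta/2}\ell^{2d-\theta}\log^2(2+\ell).
\]
The kernel is symmetric and is $O(\la z-w\ra^{r+\eps-s}\Theta_\lambda^2)$. Summation over dyadic $\ell$ and Schur's test give the claim with $b=1-\theta/2$.

In case (B), take $b=1$ and use $\Theta_\lambda\le1$. On the union of the blocks $D_R\times D_{R'}$ with $R_+\le2R_-$, the kernel is dominated by an integrable convolution kernel if $\eps$ is small. Any other block has norm
\[
\lesssim R_+^{\eps-s}(R_+/R_-)^rR^{2d/p}(R')^{2d/p'}\le R_+^{\eps-s+\max\{2d,\ r+2d/p,\ r+2d/p'\}}.
\]
The exponent is negative for small $\eps$, so these norms are summable.
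\end{proof}

The next result contains Theorem \ref{T1}(i).

\begin{theorem}\label{wp}
Let $(s,p,r)$ be admissible and let $B\in\cB^s$ have Gabor matrix $k$. For $u_0\in L^2$, problem \eqref{CP} with $H=A+B$ has a unique solution in $C(\R;L^2)$. It is given by the group
\[
e^{itH}=e^{itA}Q(t),\qquad Q(t)=1+i\int_0^tdK[k]\,Q .
\]
For some $b>1/2$ the path $Q$ is in $C^b$ with values in $\cL(L^2)$ and in $\cL(M^p_{\pm r})$.
\end{theorem}

\begin{proof}
By Lemmas \ref{average}(i) and \ref{schur} and by \eqref{whitney}, $K[k]$ is in $C^b$ for some $b>1/2$, with values in $\cL(M^p_{\pm r})$, $\cL(L^2)$ and $\cL(M^\infty)$. Lemma \ref{ode} provides $Q$.

Since $s>d$, the operator $B$ is bounded from $L^2$ to $M^\infty$, and so is $B(t)=e^{-itA}Be^{itA}$, locally uniformly in $t$. A function $u\in C(\R;L^2)$ solves \eqref{CP} in $\cS'$ if and only if $y(t)=e^{-itA}u(t)$ satisfies, in the weak sense,
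\begin{equation}\label{volterra}
y(t)=u_0+i\int_0^tB(\tau)y(\tau)\,d\tau .
\end{equation}
For any $y\in C(\R;L^2)$, the Riemann sums of $\int_0^t dK[k]\,y$ converge in $M^\infty$ to the integral in \eqref{volterra}. Hence $Q(t)u_0$ is a solution. Conversely, a solution of \eqref{volterra} is locally Lipschitz in $M^\infty$ and solves the Young equation there, so it is unique. The group law follows from uniqueness.
\end{proof}

\section{Propagation of singularities}

\subsection{Reduction to separated directions}
Put $\vartheta(z,w)=\big|z/|z|-w/|w|\big|$. We have
\begin{equation}\label{angle}
\vartheta(z,w)\max\{\la z\ra,\la w\ra\}\le4\la z-w\ra .
\end{equation}

\begin{proposition}\label{reduction}
Let $(s,p,r)$ be admissible, $r>0$. Assume that
\begin{equation}\label{far}
\|K_\phi[k_1]\|_{M^p_{-r}\to M^p_r}\lesssim\lambda^{-1/2}\qquad\text{for all $\lambda$-bumps }\phi,
\end{equation}
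whenever $|k_1|\lesssim\la z-w\ra^{-s}\one_{\{\vartheta>\eta\}}$ for some $\eta>0$. Then $\cP(s,p,r)$ holds.
\end{proposition}

\begin{proof}
Let $u_0\in M^p_{-r}$ and $0\ne z_0\notin\wpr(u_0)$. Fix a bounded time interval. Choose $\rho:\rdd\setminus\{0\}\to[-r,r]$ smooth and homogeneous of degree $0$, equal to $r$ near $z_0$ and to $-r$ outside a cone on which $\la\cdot\ra^rVu_0\in L^p$. Then $u_0\in M^p_m$ with $m(z)=\la z\ra^{\rho(z)}$.

The functions $\rho\circ\chi_{-t}$ are uniformly Lipschitz on $\Sp$, and $\la\chi_{-t}z\ra\asymp\la z\ra$. Hence
\begin{align*}
\frac{m(\chi_{-t}z)}{m(\chi_{-t}w)}
&\lesssim\Big(\frac{\la z\ra}{\la w\ra}+\frac{\la w\ra}{\la z\ra}\Big)^r\min\{\la z\ra,\la w\ra\}^{C\vartheta}\\
&\lesssim\Big(\frac{\la z\ra}{\la w\ra}+\frac{\la w\ra}{\la z\ra}\Big)^r\la z-w\ra^{C\vartheta},
\end{align*}
by \eqref{angle} and the boundedness of $(4/\vartheta)^{C\vartheta}$. Let $\eps$ be as in Lemma \ref{schur}, put $\eta=\eps/C$, and split the Gabor matrix of $B$ as $k=k_0+k_1$ with $k_0=k\one_{\{\vartheta\le\eta\}}$.

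By Lemmas \ref{average}(i) and \ref{schur}, $K[k_0]$ is in $C^b$ for some $b>1/2$, with values in $\cL(M^p_m)$ and in $\cL(M^p_{\pm r})$. The same is then true of the associated paths $Q_0$ and $Q_0^{-1}$, and \eqref{duh} holds in $\cL(M^p_{-r})$ with $K_1=K[k_1]$. By \eqref{far}, $K_1$ is in $C^{1/2}$ with values in $\cL(M^p_{-r},M^p_r)$. Since $b+1/2>1$, the integral in \eqref{duh} converges in this space. Therefore
\[
Q(t)u_0\in Q_0(t)u_0+M^p_r\subset M^p_m .
\]
Thus $e^{itH}u_0\in M^p_{m\circ\chi_{-t}}$, and $\chi_tz_0\notin\wpr(e^{itH}u_0)$. This is one inclusion in \eqref{prop}. The group law gives the other.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{T1}(ii)]
The condition $0<2r\le s-2d+1$ implies (A). By \eqref{angle}, $|k_1|\lesssim R_+^{-s}$ on $D_R\times D_{R'}$. For $z\in D_R$, Lemma \ref{volume} with $\ell=2R_+$ gives
\begin{align*}
\int|k_1(z,w)|\,\Theta_\lambda^2\,\la z\ra^r\la w\ra^rdw
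&\lesssim\lambda^{1/2}\sum_{R'}(RR')^rR_+^{2d-1-s}\\
&\le\lambda^{1/2}\sum_{R'}(R_-/R_+)^r\lesssim\lambda^{1/2}.
\end{align*}
The integral in $z$ is estimated in the same way. Schur's test and Lemma \ref{average}(i) give \eqref{far}. If $a$ is exceptional, the strict inequality $2r<s-2d+1$ absorbs the logarithm.
\end{proof}

\subsection{General Hamiltonians}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
We are in case (B), and we have to prove \eqref{far}. If $2r\le s-2d$, the preceding proof applies with the trivial bound $R_+^{2d}$ in place of Lemma \ref{volume}. So let $2r>s-2d$. Taking adjoints, we may assume $p\ge2$. By \eqref{side} we can choose $\gamma$ with
\begin{equation}\label{gamma}
0<2r-s+2d<\gamma<\min\{\gamma_p(a),\,2r,\,r+2d/p\}.
\end{equation}
After a finite partition of $\Sp$, we may assume that $k_1$ is supported where $z/|z|\in X$ and $w/|w|\in Y$, with $X,Y$ compact and disjoint. Let $Y'$ be a compact neighborhood of $Y$ disjoint from $X$. Since $N_p$ is bounded, $N_p(h;X,Y')\lesssim h^\gamma$ for all $h>0$.

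Fix a small $\eps>0$. We write $P\lessapprox P'$ for $P\lesssim R_+^{C\eps}P'$, with $C$ an absolute constant.

\smallskip
\emph{Step 1: decomposition.} Fix $\lambda,R,R'$. Split $X$ into $O(\log^2(2R))$ sets $X_0$ on which
\[
v\le\lambda+R|\nabla a|<2v,\qquad e\le\lambda+R|\nabla a|+R^2|a|<2e,
\]
where $v\le e$ belong to $\{\lambda,2\lambda,4\lambda,\dots\}$. Discard null sets, and put $\mu=|X_0|$ and $Z=\{z\in D_R:z/|z|\in X_0\}$. Define $Y_0,v',e',\mu',W$ in the same way from $Y$ and $R'$. It suffices to show that
\begin{equation}\label{block}
\big\|K_\phi[k_1\one_{Z\times W}]\big\|_{M^p_{-r}\to M^p_r}\lessapprox\lambda^{-1/2}R_+^{2r-s+2d-\gamma},
\end{equation}
because these bounds are summable if $\eps$ is small.

We have $v_\lambda\asymp v$ on $Z$ and $v_\lambda\asymp v'$ on $W$. If $|a(z)-a(w)|\ge R_+^\eps(v+v')$ throughout $Z\times W$, then \eqref{block} follows from Lemma \ref{average}(i) with $n$ large. We may therefore assume
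\begin{equation}\label{res}
e\lesssim R_+^\eps(e'+v),\qquad e'\lesssim R_+^\eps(e+v').
\end{equation}

\smallskip
\emph{Step 2: interpolation.} For $\Delta\ge v$ and $E\in\R$,
\[
|Z\cap\{|a-E|\le\Delta\}|\lesssim R^{2d}\mu\min\{1,\Delta/e\}.
\]
This is trivial if $e\lesssim v$. Otherwise the radial derivative of $a$ has size $e/R$ on $Z$, and we use polar coordinates. The analogous bound holds for $W$.

Apart from the factor $\lambda^{-1}R_+^{-s}(RR')^r$, Lemma \ref{average} thus bounds the norm in \eqref{block} by
\[
\Big(R^{2d}\mu\frac ve\cdot (R')^{2d}\mu'\frac{v'}{e'}\Big)^{1/2}\ \ (p=2),\qquad
(R')^{2d}\mu'\min\Big\{1,\frac{v+v'}{e'}\Big\}\ \ (p=\infty).
\]
By interpolation, the norm is $\lesssim\lambda^{-1}R_+^{-s}R^{r+2d/p}(R')^{r+2d/p'}G$, where
\[
G=\mu^{1/p}(\mu')^{1/p'}\Big(\frac{vv'}{ee'}\Big)^{1/p}\min\Big\{1,\frac{v+v'}{e'}\Big\}^{1-2/p}.
\]
We claim that
\begin{equation}\label{G}
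G\lessapprox h_0^\gamma\,(R_+/R')^{1/p'},\qquad h_0=\lambda^{1/2}/R_- .
\end{equation}
This implies \eqref{block}. Indeed $\gamma\le1$, and the total exponent of $R_-$ in the resulting bound is non-negative by \eqref{gamma}. It equals $r+2d/p-\gamma$ if $R\le R'$, and $r-\gamma+(2d-1)/p'\ge(1-\gamma)/2$ if $R'<R$.

To prove \eqref{G} we shall take $h=Th_0$ with a suitable $T\ge1$. Then
\begin{equation}\label{delta}
\delta_h\gtrsim\frac{Tv+T^2\lambda}{RR_-}\ \text{ on }X_0,\qquad
\delta_h\gtrsim\frac{Tv'+T^2\lambda}{(R')^2}\ \text{ on }Y_0 .
\end{equation}
Suppose that $Y_1\subset Y'$, $J\ge1$, and that on $X_0\times Y_1$
\begin{equation}\label{cond}
|a(\omega)|\lessapprox\delta_h(\omega),\qquad
|a(\omega')|\lessapprox\min\{\delta_h(\omega)+\delta_h(\omega'),\,J\delta_h(\omega')\}.
\end{equation}
Since $\delta_{\kappa h}\ge\kappa\delta_h$ for $\kappa\ge1$, the bound for $N_p(\kappa h;X,Y')$ with a suitable $\kappa\lessapprox1$ yields
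\begin{equation}\label{use}
\mu^{1/p}|Y_1|^{1/p'}J^{-1/p}\lessapprox h^\gamma\le Th_0^\gamma .
\end{equation}

\smallskip
\emph{Step 3: the case $v'\le v$.} Put $T_0=e/v$. By \eqref{res}, $e'\lessapprox e$ and $T_0\lessapprox1+e'/v\lesssim e'/v'$. Choose
\[
T=\min\{T_0R_+/R',\ e'/v'\},\qquad J=e'/(Tv'),\qquad Y_1=Y_0.
\]
Then $T_0\lessapprox T$, and \eqref{delta} gives $|a|\lessapprox\delta_h$ on $X_0$ and $|a|\lesssim J\delta_h$ on $Y_0$. If $J>1$, then $T=T_0R_+/R'$, so that also $|a(\omega')|\lessapprox e/(R')^2\lesssim\delta_h(\omega)$. Thus \eqref{cond} holds. By \eqref{use},
\[
G\lessapprox\mu^{1/p}(\mu')^{1/p'}(T_0TJ)^{-1/p}T_0^{-1+2/p}\lessapprox(T/T_0)^{1/p'}h_0^\gamma,
\]
which gives \eqref{G}.

\smallskip
\emph{Step 4: the case $v<v'$.} Now $G\lesssim(\mu v/e)^{1/p}(\mu'v'/e')^{1/p'}$. Choose
\[
T=\min\{e/v,\ (e/\lambda)^{1/2}\},
\]
so that $e=\max\{Tv,T^2\lambda\}$. By \eqref{res}, $e'\lessapprox Tv'+T^2\lambda$. Hence $|a|\lessapprox\delta_h$ on $X_0$ and on $Y_0$. It suffices to find $Y_1\subset Y'$ with
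\begin{equation}\label{thick}
|a|\lessapprox\delta_h\ \text{ on }Y_1,\qquad\mu'v'/e'\lessapprox|Y_1|/T,
\end{equation}
since \eqref{use} with $J=1$ then gives $G\lessapprox T^{-1}\mu^{1/p}|Y_1|^{1/p'}\lessapprox h_0^\gamma$.

Let $C_0$ be a large constant. If $Tv'\le C_0R_+^\eps e'$, take $Y_1=Y_0$. Otherwise \eqref{res} gives $Tv'\gtrsim C_0e\ge C_0T^2\lambda$, that is, $v'\gtrsim C_0T\lambda$. Put $\nu=v'/R'$ and $\varrho=T/R'$. On $Y_0$ we then have
\[
|\nabla a|\asymp\nu\lesssim1,\qquad\varrho\lesssim\nu/C_0,\qquad|a|\le2e'/(R')^2\le2\varrho\nu/C_0 .
\]
The radial derivative of $a$ on $\Sp$ is $2a$. So, for $C_0$ large, the tangential gradient has size $\nu$ on $Y_0$. On a cap of radius $2\varrho$ centered in $Y_0$ the gradient varies by $O(\varrho)$. By Fubini's theorem in local coordinates, $Y_0$ occupies a fraction
\[
\lesssim\frac{e'/(R')^2}{\varrho\nu}=\frac{e'}{Tv'}
\]
of such a cap. Take a maximal $2\varrho$-separated subset of $Y_0$, and let $Y_1$ be the union of the disjoint caps of radius $\varrho$ around its points. Then $\mu'\lesssim|Y_1|\,e'/(Tv')$. Moreover $Y_1\subset Y'$, because $\varrho\lesssim1/C_0$. On $Y_1$ we have $|a|\lesssim\varrho\nu\lesssim h|\nabla a|$. This proves \eqref{thick}.
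\end{proof}

\subsection{Sharpness}
We first bound from below the term of $Q(t)$ which is linear in $B$. Write $K_B=K[k]$, where $k$ is the Gabor matrix of $B$. For a closed cone $\Gamma$ put
\[
m_\Gamma(z)=\la z\ra^{-r}\big(1+\operatorname{dist}(z,\Gamma)\big)^{2r}.
\]

\begin{proposition}\label{lower}
Let $X,Y\subset\Sp$ be compact and disjoint, $s,r>0$, $1\le p\le\infty$. Let $Z,W\subset D_R$ be non-empty measurable sets with directions in $X,Y$ respectively. Suppose that, for some $E\in\R$ and $v,v',J\ge1$ with $Jv'\lesssim v+v'$,
\[
v_1\asymp v,\ \ |a-E|\lesssim v\ \text{ on }Z,\qquad
v_1\asymp v',\ \ |a-E|\lesssim Jv'\ \text{ on }W.
\]
Then, for $R$ large and $0<|t|\le t_1$, there are $B\in\cB^s$ and $u,f\in\cS$ such that
\begin{gather*}
\|B\|_s\le1,\quad\|u\|_{M^p_{m_{\Gamma'}}}\le1,\quad\|f\|_{M^{p'}_{m_\Gamma}}\le1,\quad\|u\|_2\|f\|_2\le R^C,\\
|\la K_B(t)u,f\ra|\gtrsim|t|\,R^{2r-s}|Z|^{1/p}|W|^{1/p'}J^{-1/p}.
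\end{gather*}
Here $\Gamma,\Gamma'$ are closed cones meeting only at $0$. The cones, $t_1>0$ and the constants depend only on $a,X,Y,s,r,p$ and on the constants in the hypotheses.
\end{proposition}

\begin{proof}
Let $\Gamma,\Gamma'$ be the cones over disjoint compact neighborhoods of $X,Y$. For $w\in W$ put $j(w)=0$ if $v'>v$; otherwise let $j(w)$ be an integer nearest to $(a(w)-E)/v'$. Then $|j(w)|\le J_1$ for an integer $J_1\asymp J$. The number $E(w)=E+j(w)v'$ satisfies
\[
|E(w)-a(w)|\le C_1v_1(w),\qquad|E(w)-a(z)|\le C_1v_1(z)\quad(z\in Z),
\]
with a fixed $C_1$. Choose $t_0$ as in Lemma \ref{spectral}, and so small that for large $R$ the tubes
\[
T_z=\bigcup_{|\tau|\le t_0}\Ba(\chi_\tau z,1)
\]
lie in $\Gamma$ for $z\in Z$ and in $\Gamma'$ for $z\in W$.

Take a maximal family $z_1,\dots,z_n\in Z$ with disjoint tubes. Every point of $Z$ is at bounded distance from one of the arcs $\{\chi_\tau z_\alpha:|\tau|\le2t_0\}$, which have length $O(v)$. Hence $|Z|\lesssim nv$. Similarly take $w_1,\dots,w_{n'}\in W$ with disjoint tubes and $|W|\lesssim n'v'$. With $E_\beta=E(w_\beta)$, define the Schwartz functions
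\begin{gather*}
u_\beta=v'\Psi(A-E_\beta)g_{w_\beta},\qquad q_{\alpha\beta}=v\Psi(A-E_\beta)g_{z_\alpha},\\
f_\alpha=v\sum_{|j|<2J_1}\Big(1-\frac{|j|}{2J_1}\Big)\Psi(A-E-jv')g_{z_\alpha}.
\end{gather*}
For signs $\epsilon_\alpha,\epsilon'_\beta$ put
\[
u=\sum_\beta\epsilon'_\beta u_\beta,\qquad f=\sum_\alpha\epsilon_\alpha f_\alpha,\qquad
B=\sum_{\alpha,\beta}\epsilon_\alpha\epsilon'_\beta\la\,\cdot\,,u_\beta\ra q_{\alpha\beta}.
\]

\emph{Upper bounds.} Let $y=v\int_{-t_0}^{t_0}\varphi(\tau)e^{i\tau A}g_z\,d\tau$ with $z\in Z$. By \eqref{free},
\[
|Vy|\lesssim F*\la\cdot\ra^{-N},\qquad F=v\int_{-t_0}^{t_0}|\varphi(\tau)|\one_{\Ba(\chi_\tau z,1)}\,d\tau .
\]
The function $F$ is supported in $T_z$, and $\|F\|_{L^q}\lesssim v^{1/q}\|\varphi\|_{L^q}$. This is clear for $q=1$, follows from \eqref{speed} for $q=\infty$, and holds in general by interpolation. The same applies on $W$, with $v'$ in place of $v$.

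For $u_\beta$ and $q_{\alpha\beta}$ the function $\varphi$ is bounded. For $f_\alpha$ it is dominated by a Fej\'er kernel of order $2J_1$ evaluated at $v'\tau$, so that $\|\varphi\|_{L^{p'}}\lesssim J^{1/p}$. Since the tubes are disjoint, for every choice of signs
\begin{gather*}
\|u\|_{M^p_{m_{\Gamma'}}}\lesssim R^{-r}(n'v')^{1/p},\qquad
\|f\|_{M^{p'}_{m_\Gamma}}\lesssim R^{-r}(nv)^{1/p'}J^{1/p},\\
|\la Bg_w,g_z\ra|\lesssim\la z/R\ra^{-s}\la w/R\ra^{-s}\lesssim R^s\la z-w\ra^{-s}.
\end{gather*}
The $L^2$ norms of $u$ and $f$ are bounded by powers of $R$.

\emph{Lower bound.} The average of $\la K_B(t)u,f\ra$ over all signs is
\[
\sum_{\alpha,\beta}\int_0^t\la e^{i\tau(A-E_\beta)}u_\beta,u_\beta\ra\,\la q_{\alpha\beta},e^{i\tau(A-E_\beta)}f_\alpha\ra\,d\tau .
\]
The function $\sum_{|j|<2J_1}(1-\frac{|j|}{2J_1})\Psi(x-E-jv')$ is bounded, because $v'\ge1$, and it is at least $\frac12\Psi(x-E_\beta)$. We apply the spectral theorem and Lemma \ref{spectral}. At $\tau=0$ the two factors are positive, of size $v'$ and $v$ respectively, and their derivatives in $\tau$ are $O(v')$ and $O(v)$. So their product has real part $\gtrsim vv'$ for $|\tau|\le t_1$, with $t_1$ small. For some choice of signs, therefore, $|\la K_B(t)u,f\ra|\gtrsim|t|\,nv\,n'v'$. It remains to divide $B,u,f$ by the bounds obtained above.
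\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii) and of necessity in Theorem \ref{T1}(ii)]
\emph{Step 1: choice of the sets.} Suppose first that $a\not\equiv0$ and $2r>s-2d+1$. Take $\omega_0\in\Sp$ with $a(\omega_0)\ne0$, and two disjoint closed caps $X,Y$ close to $\omega_0$. Put $E=a(\omega_0)R^2/2$, and let $Z,W$ be the parts of $D_R\cap\{|a-E|\le R\}$ with directions in $X,Y$. Then $|Z|\asymp|W|\asymp R^{2d-1}$. Proposition \ref{lower}, with $v=v'=R$ and $J=1$, gives the lower bound $|t|R^{2r-s+2d-1}$.

Since $\gamma_p(0)=0$, the only other case is $\gamma_p(a)<\gamma<\min\{1,2r-s+2d\}$ for some $\gamma$. Let $p\ge2$. As $N_p$ is non-decreasing in $h$, there are disjoint compact $X,Y$ and arbitrarily large dyadic $R=1/h$ with $N_p(h;X,Y)\ge h^\gamma$. Split $X\cap\{|a|\le\delta_h\}$ according to the dyadic size $v$ of $R^2\delta_h=1+R|\nabla a|$. Split $Y$ according to the dyadic sizes $v'$ of $R^2\delta_h$ and $J$ of $1+|a|/\delta_h$. Some product $X_0\times Y_0$ of these pieces meets $\Omega_h$ and satisfies
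\[
|X_0|^{1/p}|Y_0|^{1/p'}J^{-1/p}\gtrsim R^{-\gamma}(\log R)^{-3}.
\]
Because it meets $\Omega_h$, we have $Jv'\lesssim v+v'$. Proposition \ref{lower} applies with $E=0$ to the parts of $D_R$ with directions in $X_0,Y_0$. It gives the lower bound $|t|R^{2r-s+2d-\gamma}(\log R)^{-3}$. If $p<2$, we do this for $p'$, replace $B$ by $B^*$, and exchange $u$ with $f$ and $\Gamma$ with $\Gamma'$.

Fix $0<|t|\le t_1$. In all cases we obtain $\eps>0$, $R_n\to\infty$, and $u_n,f_n$ normalized as in Proposition \ref{lower}, such that the functionals $B\mapsto R_n^{-\eps}\la K_B(t)u_n,f_n\ra$ on $\cB^s$ have unbounded norms. By the uniform boundedness principle there is $B\in\cB^s$ with
\begin{equation}\label{large}
\sup_nR_n^{-\eps}|\la K_B(t)u_n,f_n\ra|=\infty .
\end{equation}
Replacing $B$ by $B+B^*$ or $i(B-B^*)$, we may assume that $B$ is symmetric.

\smallskip
\emph{Step 2: the full propagator.} Let $Q_\zeta=e^{-itA}e^{it(A+\zeta B)}$. By Theorem \ref{wp} and Lemma \ref{ode}, it is entire in $\zeta$ with values in $\cL(L^2)$. Put $F_n(\zeta)=\la Q_\zeta u_n,f_n\ra$. Then
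\begin{equation}\label{Fn}
F_n'(0)=i\la K_B(t)u_n,f_n\ra,\qquad|F_n(\zeta)|\le\|Q_\zeta\|_{L^2\to L^2}R_n^C .
\end{equation}
Assume, for a contradiction, that for every $\zeta\in[-1,1]$ the operator $e^{it(A+\zeta B)}$ is bounded on $M^p_{-r}$ and satisfies the inclusion $\subset$ in \eqref{prop}.

If $u\in M^p_{m_{\Gamma'}}$, then $u\in M^p_{-r}$ and $\wpr(u)\subset\Gamma'$. The same is then true of $Q_\zeta u$, because \eqref{prop} holds for $e^{-itA}$ for all $r$ (use Theorem \ref{T2}(i) with $s$ large). Hence $Q_\zeta u\in M^p_{1/m_\Gamma}$. By the closed graph theorem, $Q_\zeta$ is bounded from $M^p_{m_{\Gamma'}}$ to $M^p_{1/m_\Gamma}$. Thus $\sup_n|F_n(\zeta)|<\infty$ for each $\zeta\in[-1,1]$.

We finish with an argument of Hartogs type. The functions
\[
\varphi_n(\xi)=\frac{\log^+\big|F_n\big((\xi+\xi^{-1})/2\big)\big|}{\log R_n}
\]
are subharmonic on $\mathbb C\setminus\{0\}$, so their means $I_n(\varrho)$ over $|\xi|=\varrho$ are convex in $\log\varrho$. By dominated convergence $I_n(1)\to0$. By \eqref{Fn}, $\limsup_nI_n(\Lambda)\le C$ for every $\Lambda>1$, with $C$ independent of $\Lambda$. Using convexity on $[1,\Lambda]$ and letting $\Lambda\to\infty$, we find that $I_n\to0$ uniformly on $[1,3]$.

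The sub-mean value inequality on discs of radius $1$ now shows that $\varphi_n\to0$ uniformly on $|\xi|=2$. Thus $|F_n|\le R_n^{o(1)}$ on a fixed ellipse surrounding $0$. Cauchy's formula gives $|F_n'(0)|\le R_n^{o(1)}$, which contradicts \eqref{large}.
\end{proof}

We conclude by computing $\gamma_p(a)$ for some degenerate Hamiltonians.

\medskip
\textit{Example 1.} \textbf{Flat zeros.}
Suppose that $a$ vanishes to infinite order at two points of $\Sp$. For every $\eps>0$ and small $h$, the set $\{|a|\le h^2\}$ contains the caps of radius $h^\eps$ around them. Hence $\gamma_p(a)=0$, and for $s>2d$ the property $\cP(s,p,r)$ holds if and only if $2r\le s-2d$. So a condition valid for all Hamiltonians can improve that of \cite{CNR} only by the endpoint.

\medskip
\textit{Example 2.} \textbf{Non-negative Hamiltonians.}
If $a\ge0$, then $|\nabla a|^2\lesssim a$, so $\delta_h\le a/2+Ch^2$. Therefore
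\[
\{a\le h^2\}^2\subset\Omega_h\subset\{a\le C'h^2\}^2,
\]
and the weight in $N_p$ is comparable to $1$ on $\Omega_h$. For $a=|\xi|^{2k}/|z|^{2k-2}$, with $k$ a positive integer, these sublevel sets have measure $\asymp h^{d/k}$ near each zero. Thus
\[
\gamma_p(a)=\min\{1,d/k\},\qquad1\le p\le\infty .
\]

\medskip
\textit{Example 3.} \textbf{Dependence on $p$.}
Let $d=1$, $a=x\xi^2/|z|$ and $p\ge2$. On the circle $a$ has two simple and two double zeros, and $\{|a|\le\delta_h\}$ has measure $\asymp h$ near each of them. On $\Omega_h$ we have $|a(\omega')|\lesssim h$. The simple zeros therefore contribute $O(h^{1/p'})$ to the inner norm in $N_p$.

At distance $y$ from a double zero, $1+|a|/\delta_h\asymp1+y/h$. Such a zero contributes at most a constant times
\[
\Big(\int_0^{\sqrt h}(1+y/h)^{1-p'}dy\Big)^{1/p'}\asymp h^{1/2},
\]
up to a logarithm if $p=2$. This size is attained when $\omega$ is near a simple zero, where $\delta_h(\omega)\asymp h$. Hence $\gamma_p(a)=1/2+1/p$ for $p\geq2$, that is,
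\[
\gamma_p(a)=1-\Big|\frac12-\frac1p\Big|,\qquad1\le p\le\infty .
\]

\begin{thebibliography}{99}

\bibitem{CRW} M.~Cappiello, L.~Rodino and P.~Wahlberg. Propagation of anisotropic Gabor singularities for Schr\"odinger type equations. arXiv:2307.08010.

\bibitem{CG} K.~Chouk and M.~Gubinelli. Nonlinear PDEs with modulated dispersion I: Nonlinear Schr\"odinger equations. arXiv:1303.0822.

\bibitem{CGNR} E.~Cordero, K.~Gr\"ochenig, F.~Nicola and L.~Rodino. Generalized metaplectic operators and the Schr\"odinger equation with a potential in the Sj\"ostrand class. arXiv:1306.5301.

\bibitem{CN} E.~Cordero and F.~Nicola. On the Schr\"odinger equation with potential in modulation spaces. arXiv:1405.3121.

\bibitem{CNR} E.~Cordero, F.~Nicola and L.~Rodino. Propagation of the Gabor wave front set for Schr\"odinger equations with non-smooth potentials. \emph{Rev. Math. Phys.}, 27, 2015. arXiv:1309.0965.

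\bibitem{CNR2} E.~Cordero, F.~Nicola and L.~Rodino. Gabor analysis for Schr\"odinger equations and propagation of singularities. arXiv:1509.00837.

\bibitem{CNR3} E.~Cordero, F.~Nicola and L.~Rodino. Schr\"odinger equations with rough Hamiltonians. arXiv:1312.7791.

\bibitem{FH} P.~K.~Friz and M.~Hairer. \emph{A Course on Rough Paths}. Springer, 2014.

\bibitem{Gr} K.~Gr\"ochenig. \emph{Foundations of Time-Frequency Analysis}. Birkh\"auser, 2001.

\bibitem{GR} K.~Gr\"ochenig and Z.~Rzeszotnik. Banach algebras of pseudodifferential operators and their almost diagonalization. \emph{Ann. Inst. Fourier}, 58:2279--2314, 2008.

\bibitem{Ho} L.~H\"ormander. Quadratic hyperbolic operators. In \emph{Microlocal Analysis and Applications}, Lecture Notes in Math. 1495, 118--160. Springer, 1991.

\bibitem{Ka} T.~Kato. Wave operators and similarity for some non-selfadjoint operators. \emph{Math. Ann.}, 162:258--279, 1966.

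\bibitem{NR} F.~Nicola and L.~Rodino. Propagation of singularities for semilinear Schr\"odinger equations. arXiv:1407.8528.

\bibitem{PU} T.~Paul and A.~Uribe. A construction of quasi-modes using coherent states. \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.}, 59:357--381, 1993.

\bibitem{PRW} K.~Pravda-Starov, L.~Rodino and P.~Wahlberg. Propagation of Gabor singularities for Schr\"odinger equations with quadratic Hamiltonians. arXiv:1411.0251.

\bibitem{RW} L.~Rodino and P.~Wahlberg. The Gabor wave front set. arXiv:1207.5628.

\bibitem{Ta} D.~Tataru. Phase space transforms and microlocal analysis. In \emph{Phase Space Analysis of Partial Differential Equations}, Vol.~II, 505--524. Scuola Norm. Sup., Pisa, 2004.

\bibitem{Un} A.~Unterberger. R\'esolution d'\'equations aux d\'eriv\'ees partielles dans des espaces de distributions d'ordre de r\'egularit\'e variable. \emph{Ann. Inst. Fourier}, 21:85--128, 1971.

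\bibitem{Wa} P.~Wahlberg. Propagation of polynomial phase space singularities for Schr\"odinger equations with quadratic Hamiltonians. arXiv:1411.6518.

\bibitem{We} A.~Weinstein. Asymptotics of eigenvalue clusters for the Laplacian plus a potential. \emph{Duke Math. J.}, 44:883--892, 1977.

\bibitem{Yo} L.~C.~Young. An inequality of the H\"older type, connected with Stieltjes integration. \emph{Acta Math.}, 67:251--282, 1936.

\end{thebibliography}
\end{document}
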